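\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}

\title[Dorronsoro's Theorem in the full range]{Harmonic approximation and Dorronsoro's Theorem in metric measure spaces: the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
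\subjclass[2020]{46E36, 30L99, 42B25}
\keywords{Quantitative differentiation, square functions, Poincar\'e inequality, RCD spaces.}

\begin{document}

\begin{abstract}
Hyde recently characterised the space $N^{1,2}(X)$ over an $\RCD(K,N)$ space by local harmonic approximation, and asked whether this extends to other exponents and to spaces with a Poincar\'e inequality. We answer both questions. On RCD spaces the characterisation holds for all $1<p<\infty$, with no bound on the diameter, and at $p=1$ it describes the Haj{\l}asz space. On complete doubling spaces with a $(1,2)$-Poincar\'e inequality we find the exact range of $p$ for which the local estimates hold, and we characterise the potential spaces of every order. The version that also controls the oscillation of the gradient fails on a torus with a continuous Riemannian metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

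By Rademacher's Theorem, a Lipschitz function on $\R^n$ looks affine near almost every point. Dorronsoro \cite{Do} measured how the error in this approximation is distributed over all balls. Let $\Omega_{f,q}(x,r)=\inf_A r^{-1}(\fint_{B(x,r)}|f-A|^q)^{1/q}$, where $A$ runs over affine functions.

\begin{thm}[Dorronsoro]\label{t:dor}
Let $1<p<\infty$ and $1/q>1/\min\{p,2\}-1/n$, with $q\geq1$. A function $f\in L^p(\R^n)$ is in $W^{1,p}(\R^n)$ if and only if $(\int_0^\infty\Omega_{f,q}(\cdot,r)^2\,dr/r)^{1/2}$ is in $L^p(\R^n)$. The norm of this square function is comparable to $\|\nabla f\|_p$.
\end{thm}

Dorronsoro also treated potential spaces of every order, using polynomials of higher degree. His results have been extended to Heisenberg and Carnot groups \cite{FO,Ry} and, in the first order case, to uniformly rectifiable subsets of $\R^n$ \cite{AMV}.

In a metric measure space there are no affine functions. Cheeger \cite{Ch99,Ch12} showed that harmonic functions can take their place in the qualitative theory and in weak Carleson estimates. Hyde \cite{Hy} then proved the case $p=q=2$ of Theorem \ref{t:dor}, with harmonic approximants, on $\RCD(K,N)$ spaces, assumed bounded when $K<0$. On doubling spaces with a Poincar\'e inequality he obtained one of the two inequalities, again for $p=q=2$ and without control on the oscillation of the gradient. He asked whether his main theorem holds for $p\neq2$, and whether it holds on spaces that support a Poincar\'e inequality or are uniformly rectifiable; see also the introduction of \cite{HVV}. This paper settles these questions.

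\subsection*{Main results}
Let $f\in L^1_\loc(X)$, $1\le q\le\infty$ and $B=B(x,r)$. Write $\langle u\rangle_B=\fint_Bu\,d\mu$, let $g_u$ be the minimal weak upper gradient of $u$, and put $E_q(h)=r^{-1}(\fint_B|f-h|^q\,d\mu)^{1/q}$. Define
\begin{align*}
H_{f,q}(x,r)&=\inf_h E_q(h),\\
H^{\osc}_{f,q}(x,r)&=\inf_h\Big[E_q(h)+\Big(\fint_B|g_h-\langle g_h\rangle_B|^2\,d\mu\Big)^{1/2}\Big],\\
H^{\RCD}_{f,q}(x,r)&=\inf_h\Big[E_q(h)+r\Big(\fint_B|\Hess h|^2\,d\mu\Big)^{1/2}\Big],
\end{align*}
where $h$ runs over the functions harmonic in $B$. The last coefficient is used only on RCD spaces. For $q=2$ these are, up to constants, the three coefficients of \cite{Hy}. Set
\[
S_{R,q}f(x)=\Big(\int_0^RH_{f,q}(x,r)^2\,\frac{dr}r\Big)^{1/2},\qquad
\omega_f(x,r)=\frac1r\fint_B|f-\langle f\rangle_B|\,d\mu,
\]
with $\omega_f(x,\infty)=0$, and define $S^\osc_{R,q}$ and $S^\RCD_{R,q}$ likewise. We omit the subscript $q$ when $q=1$. Recall that $f\in L^p(X)$ is in the Haj{\l}asz space $M^{1,p}(X)$ if $|f(x)-f(y)|\le d(x,y)(g(x)+g(y))$ off a null set for some $g\in L^p(X)$. Membership of the Newtonian space $N^{1,p}(X)$ is understood up to a choice of representative.

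\begin{thmx}\label{t:A}
Let $(X,d,\mu)$ be an $\RCD(K,N)$ space with $K\in\R$ and $1<N<\infty$. Let $0<R\le\infty$, with $R<\infty$ if $K<0$. Let $1\le p<\infty$ and $1\le q\le\infty$ satisfy
\begin{equation}\label{e:range}
\frac1q>\frac1{\min\{p,2\}}-\frac1N .
\end{equation}
Let $f\in L^p(X)$, and let $\mathcal S$ be any of $S_{R,q}$, $S^\osc_{R,q}$, $S^\RCD_{R,q}$.
\begin{enumerate}
\item If $p>1$, then $f\in N^{1,p}(X)$ if and only if $\mathcal Sf\in L^p(X)$. In this case
\[
\|g_f\|_{p}\sim\|\omega_f(\cdot,R)\|_{p}+\|\mathcal Sf\|_{p},
\]
with constants depending only on $p,q,N$ and, if $K<0$, on $KR^2$.
\item If $p=1$, then $f\in M^{1,1}(X)$ if and only if $\mathcal Sf\in L^1(X)$.
\end{enumerate}
\end{thmx}

Taking $p=q=2$ and $R=\diam X$ gives \cite[Theorems A and B]{Hy}. Condition \eqref{e:range} is Dorronsoro's. For $p>1$ it cannot be relaxed, and neither can the requirement that $R<\infty$ when $K<0$; see Proposition \ref{p:sharp}.

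Now let $X$ be a \emph{PI space}, by which we mean a complete doubling metric measure space with a weak $(1,2)$-Poincar\'e inequality. Fix a Cheeger derivative $D$, and let harmonic mean Cheeger harmonic. Consider the reverse H\"older inequality
\begin{equation}\tag{$RH_s$}
\Big(\fint_{B(x,r)}g_h^s\,d\mu\Big)^{1/s}\le C\,\omega_h(x,2r)\quad\text{whenever $h$ is harmonic in $B(x,2r)$},
\end{equation}
with $C$ independent of $x,r,h$. Define
\[
p_-=\inf\{p\ge1: X\text{ has a weak $(1,p)$-Poincar\'e inequality}\},\quad p_+=\sup\{s:(RH_s)\text{ holds}\}.
\]
One always has $1\le p_-<2<p_+\le\infty$.

\begin{thmx}\label{t:B}
Let $X$ be a PI space and $1<p<\infty$. In (1) and (2), $B=B(z,R)$ is an arbitrary ball, and the constants $A,C$ are independent of $B$ and $f$.
\begin{enumerate}
\item An estimate $\|S_Rf\|_{L^p(B)}\le C\|g_f\|_{L^p(AB)}$ holds for all $f\in N^{1,p}_\loc(X)$ if and only if $p>p_-$.
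\item An estimate
\[
\|g_f\|_{L^p(B)}\le C\|S_{AR}f\|_{L^p(AB)}+C\mu(B)^{1/p}\omega_f(z,AR)
\]
holds for all $f\in L^1_\loc(X)$ if and only if $p<p_+$. The estimate includes the assertion that $f\in N^{1,p}(B)$ when its right-hand side is finite.
\item Let $N$ be a doubling exponent as in \eqref{e:doub}, assume \eqref{e:range}, and let $0<R\le\infty$. If $p_-<p<p_+$, then Theorem \ref{t:A}(1) holds for $\mathcal S=S_{R,q}$, with constants depending on $X,D,p,q$. If $p<p_+$, where now $p=1$ is allowed, then $f\in L^p(X)$ is in $M^{1,p}(X)$ if and only if $S_{R,q}f\in L^p(X)$.
\end{enumerate}
\end{thmx}

In particular, \cite[Theorem B]{Hy} holds on every PI space. No exponent other than $2$ works for all PI spaces: on $(\R,|x|^a\,dx)$ with $0<a<1$, harmonic functions have $h'=c|x|^{-a}$, and $(p_-,p_+)=(1+a,1+1/a)$.

The oscillatory coefficient behaves differently. The following example shows that \cite[Theorem A]{Hy} extends neither to PI spaces nor to uniformly rectifiable metric spaces.

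\begin{thmx}\label{t:C}
There is a continuous conformal Riemannian metric on the $2$-torus, uniformly as close to the flat one as we wish, with the following property. Let $X$ be the torus with the induced distance and Hausdorff measure $\mathcal H^2$. If $1\le p<\infty$, $1\le q\le\infty$, $R>0$, and both $f$ and $S^\osc_{R,q}f$ are in $L^p(X)$, then $f$ is constant.
\end{thmx}

Finally, we identify what the square function measures for every $p$, and we reach all orders of smoothness. Let $L\ge0$ be the generator of the form $\int\langle Du,Dv\rangle\,d\mu$. Define $H^{(k)}_f$ like $H_f$, with the infimum taken over the weak solutions of $L^kh=0$ in the ball.

\begin{thmx}\label{t:D}
Let $X$ be a PI space, $1<p<\infty$, $k\in\mathbb N$ and $0<\alpha<2k$. A function $f\in L^p(X)$ is in the $L^p$-domain of $L^{\alpha/2}$ if and only if
\[
G f:=\Big(\int_0^\infty\big(r^{1-\alpha}H_f^{(k)}(\cdot,r)\big)^2\,\frac{dr}r\Big)^{1/2}\in L^p(X).
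\]
In this case $\|L^{\alpha/2}f\|_p\sim\|Gf\|_p$.
\end{thmx}

\subsection*{Additional remarks and further questions}
Theorems \ref{t:A} and \ref{t:B} come from comparing $S_Rf$ with Calder\'on's maximal function \cite{Ca}
\[
\cN_Rf(x)=\sup_{0<r<R}\omega_f(x,r).
\]
The comparison is modelled on the good-$\lambda$ inequalities between the area integral and the non-tangential maximal function \cite{BG}. Good-$\lambda$ arguments and Haj{\l}asz spaces were applied to Dorronsoro's Theorem in \cite{AMV}. Splitting off a harmonic function and using $(RH_s)$ is the method of Shen \cite{Sh}. Reproducing formulas with finite propagation speed are used as in \cite{HLMMY}. The reduction to $q=1$ follows Dorronsoro, and the use of Bochner's inequality follows Hyde. We do not use the theorems of \cite{Hy}; the case $p=2$ is proved again along the way.

The exponents $p_\pm$ are familiar from the theory of Riesz transforms \cite{AC,CJKS}. Theorem \ref{t:D} with $\alpha=k=1$ explains why they appear here.

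We leave two questions open. We do not know whether $p$-harmonic approximants characterise $N^{1,p}(X)$ for $p\ge p_+$. Nor do we determine for which $\alpha>1$ Theorem \ref{t:D} holds on RCD spaces with the coefficient $H^\osc$.

\subsection*{Outline}
Section \ref{s:prelim} collects the results that we quote, and Section \ref{s:coef} treats the coefficients. Sections \ref{s:upper} and \ref{s:lower} compare $S_Rf$ with $\cN_Rf$ in the two directions. Theorems \ref{t:A} and \ref{t:B} are proved in Section \ref{s:AB}, Theorem \ref{t:D} in Section \ref{s:D}, and Theorem \ref{t:C} in Section \ref{s:ex}.

\section{Preliminaries}\label{s:prelim}

Through Section \ref{s:AB}, $X$ is either a PI space with a Cheeger derivative $D$, or an $\RCD(K,N)$ space with $D=\nabla$. Thus $D$ is linear, obeys the Leibniz rule, and satisfies $|Du|\sim g_u$. After multiplying $D$ by a constant we have $|Du|\le g_u$.

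We may assume that $X$ is geodesic. Indeed, a PI space is quasiconvex \cite[Chapter 8]{HKST}. Passing to the length metric preserves upper gradients and harmonic functions, and it changes $H_{f,q}$, $H_f^{(k)}$ and $\omega_f$ only by bounded factors and bounded dilations of the radius. Our estimates tolerate such changes. So does $(RH_s)$, in which the dilation $2$ can be replaced by any larger or smaller one exceeding $1$ by a covering argument.

We fix a finite scale $R$. All radii in the quoted estimates are at most an absolute multiple of $R$. Implicit constants may depend on the exponents involved. In the PI case they depend on $X$ and $D$ but not on $R$. In the RCD case they depend on $N$ and $K_-R^2$, where $K_-=\max\{-K,0\}$. For $B=B(x,r)$ we write $H_f(B)=H_f(x,r)$, and similarly for the other quantities.

\subsection*{Doubling and Poincar\'e inequalities}
For $r\le r'$ and $B=B(x,r)$,
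\begin{gather}
\mu(B(x,r'))\lesssim(r'/r)^N\mu(B(x,r)),\label{e:doub}\\
\int_B|u-\langle u\rangle_B|^2\,d\mu\lesssim r^2\int_Bg_u^2\,d\mu.\label{e:PI}
\end{gather}
If $r<\frac13\diam X$, then also $\|u\|_2\lesssim r\|Du\|_2$ for $u\in N_0^{1,2}(B)$. See \cite[Chapters 4 and 5]{BB}, and \cite{St06,Ra} for the RCD case. In that case the $(1,1)$-Poincar\'e inequality holds, and we put $p_-=1$. By Keith and Zhong \cite{KZ}, a PI space has a $(1,p)$-Poincar\'e inequality, for $p>1$, exactly when $p>p_-$.

Let $M$ be the centred maximal operator over the radii under consideration, and put $M_au=M(|u|^a)^{1/a}$. Since $X$ is geodesic, each ball with the restricted measure is a space of homogeneous type. We may therefore use the maximal theorem, and the Fefferman--Stein inequality \cite{GLY}, which says that $M$ is bounded on $L^p(\mu;L^s(dr/r))$ for $1<p,s<\infty$.

\begin{lem}\label{l:cal}
Let $B$ be a ball of radius $R$.
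\begin{enumerate}
\item If $p>p_-$, then $\|\cN_Rf\|_{L^p(B)}\lesssim\|g_f\|_{L^p(AB)}$ for a fixed $A$.
\item Let $p>1$. If $\cN_{4R}f\in L^p(B)$, then $f\in N^{1,p}(B)$ and $g_f\lesssim\cN_{4R}f$ a.e.\ in $B$. If $f,\cN_Rf\in L^p(X)$, then $f\in N^{1,p}(X)$ and $g_f\lesssim\cN_Rf$ a.e.
\item Let $p\ge1$ and $f\in L^p(X)$. Then $f\in M^{1,p}(X)$ if and only if $\cN_Rf\in L^p(X)$. Moreover $\|\cN_Rf\|_p\lesssim\|g\|_p$ for every Haj{\l}asz gradient $g$ of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use the Poincar\'e inequality with an exponent in $(p_-,p)$ and the maximal theorem. At Lebesgue points $x,y$, telescoping gives
\begin{equation}\label{e:tel}
\fint_{B(x,r)}|f-f(x)|\,d\mu\lesssim r\,\cN_\rho f(x),\qquad |f(x)-f(y)|\lesssim d(x,y)\big(\cN_\rho f(x)+\cN_\rho f(y)\big)
\end{equation}
for $r<\rho$ and $2d(x,y)<\rho$. A multiple of a Haj{\l}asz gradient is a weak upper gradient of a representative \cite[Chapter 10]{HKST}, which gives (2). By \eqref{e:tel}, a multiple of $\cN_Rf+|f|/R$ is a Haj{\l}asz gradient. Conversely, Haj{\l}asz's Sobolev inequality \cite[Section 8]{Ha} gives $\cN_Rf\lesssim M_{N/(N+1)}g$. This proves (3).
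\end{proof}

\subsection*{Christ--David cubes}
Let $B_0=B(z,R)$. Apply Christ's construction \cite{Chr} in $B_0$, repeating generations where necessary. This gives finite nested partitions $\cD_k$, $k\ge0$, of $B_0$ modulo null sets, with $\cD_0=\{B_0\}$. A cube $Q\in\cD_k$ has a point $x_Q\in Q$ and satisfies
\[
\diam Q\le\ell(Q):=2^{1-k}R,\qquad \mu(Q)\sim\mu(B_Q),\qquad B_Q:=B(x_Q,2\ell(Q)).
\]
We take $x_{B_0}=z$ and regard cubes of different generations as distinct. Note that $B(x,\ell(Q))\subseteq B_Q\subseteq B(x,3\ell(Q))$ for $x\in Q$.

We use the standard good-$\lambda$ principle. Let $U,V\ge0$ on $B_0$, with $U$ bounded, and suppose that
\begin{equation}\label{e:gl}
\mu(\{U>\Lambda\lambda,\ V\le\gamma\lambda\})\le\tfrac12\Lambda^{-p}\mu(\{U>\lambda\})\quad\text{for all }\lambda>\lambda_0 .
\end{equation}
Integration against $p\lambda^{p-1}d\lambda$ gives $\int U^p\,d\mu\le2\Lambda^p(\gamma^{-p}\int V^p\,d\mu+\lambda_0^p\mu(B_0))$.

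\subsection*{Harmonic functions}
Put $\cE(u,v)=\int\langle Du,Dv\rangle\,d\mu$. This is a strongly local regular Dirichlet form with domain $N^{1,2}(X)$, and $L$ is its generator. We call $h$ \emph{$k$-harmonic} in $B$ if there are $h_0=h,h_1,\dots,h_k=0$ in $N^{1,2}_\loc(B)$ such that $\cE(h_j,\phi)=\int h_{j+1}\phi\,d\mu$ for all $\phi\in N^{1,2}(X)$ with compact support in $B$. Harmonic means $1$-harmonic. If $h$ is harmonic in $2B$, then by \cite{KS}
\begin{equation}\label{e:sup}
\sup_Bh_\pm\lesssim\fint_{2B}h_\pm\,d\mu,\qquad\text{and}\qquad\sup_Bh\lesssim\inf_Bh\ \text{ if }h\ge0 .
\end{equation}

Caccioppoli's inequality and \eqref{e:sup} give $(RH_2)$. On a PI space, $(RH_s)$ with $s\ge2$, combined with a Poincar\'e inequality with exponent below $2$, is a weak reverse H\"older inequality for $g_h$. By Gehring's lemma \cite[Chapter 3]{BB} it implies $(RH_{s+\ve})$ for some $\ve>0$. Thus $p_+>2$, and a finite $s\ge2$ satisfies $(RH_s)$ exactly when $s<p_+$.

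If $B$ has radius $r<\frac13\diam X$ and $F\in L^2(B)$, the Lax--Milgram lemma gives a unique $w=\mathcal G_BF\in N_0^{1,2}(B)$ with $\cE(w,\phi)=\int F\phi\,d\mu$ for all $\phi\in N^{1,2}_0(B)$. It satisfies
\begin{equation}\label{e:green}
\|w\|_2+r\|Dw\|_2\lesssim r^2\|F\|_{L^2(B)}.
\end{equation}

\subsection*{Heat and wave operators}
The heat kernel satisfies
\begin{equation}\label{e:heat}
p_{t^2}(x,y)\lesssim\mu(B(x,t))^{-1}e^{-c\,d(x,y)^2/t^2};
\end{equation}
see \cite{St95}, and \cite{JLZ} for the RCD case. Since $|Du|\le g_u$, the Davies--Gaffney estimate holds with respect to $d$ \cite{St95}. Hence $\cos(t\sqrt L)$ enlarges supports by at most $|t|$ \cite{CS}. Call $m$ \emph{admissible} if $m(\xi)=\int\varphi(s)\cos(s\xi)\,ds$ for an even $\varphi\in C_c^\infty(-1,1)$. If $m$ is admissible, so is $\xi^2m(\xi)$. The next lemma is standard.

\begin{lem}\label{l:ker}
If $m$ is admissible, then $m(t\sqrt L)$ has a kernel that vanishes for $d(x,y)\ge t$ and is bounded by $C/\mu(B(x,t))$. In particular, it acts on $L^1_\loc(X)$ and is bounded on every $L^p(X)$, uniformly in $t$.
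\end{lem}

\begin{proof}
The support property follows from that of $\cos(st\sqrt L)$. Since $s\mapsto p_s(x,x)$ decreases, \eqref{e:doub} and \eqref{e:heat} give $\|p_{st^2}(x,\cdot)\|_2^2\lesssim(1+s^{-N/2})/\mu(B(x,t))$ for all $s>0$. Fix an integer $j>N/4$. The kernel of
\[
T=(1+t^2L)^{-j}=\Gamma(j)^{-1}\int_0^\infty s^{j-1}e^{-s}e^{-st^2L}\,ds
\]
then satisfies $\|T(x,\cdot)\|_2^2\lesssim1/\mu(B(x,t))$. Now write $m(t\sqrt L)=T\tilde m(t\sqrt L)T$, where $\tilde m=(1+\xi^2)^{2j}m$ is bounded.
\end{proof}

\subsection*{RCD spaces}
We need three further facts in the RCD case.
\begin{itemize}
\item Harmonic functions satisfy $\|\nabla h\|_{L^\infty(B(x,r))}\lesssim\omega_h(x,2r)$ \cite[Theorem 1.1]{Ji}. So $(RH_s)$ holds for all $s$, and we put $p_+=\infty$.
\item Each ball $B$ of radius $r$ has a cut-off $\theta$, equal to $1$ on $B$ and compactly supported in $2B$, with $|\theta|+r|\nabla\theta|+r^2|L\theta|\lesssim1$ \cite[Lemma 3.1]{MN}.
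\item Each $u\in\Dom(L)$ has a Hessian, which is linear and local in $u$ and satisfies
\begin{equation}\label{e:boch}
\|\Hess u\|_2^2\le\|Lu\|_2^2+K_-\|\nabla u\|_2^2
\end{equation}
\cite[Corollary 3.3.9]{Gi}. Also $|\nabla u|\in N^{1,2}(X)$ and $|\nabla|\nabla u||\le|\Hess u|$ \cite{DGP}. Here $|\Hess u|$ is the Hilbert--Schmidt norm. The Hessian of a harmonic function is defined locally, after multiplication by a cut-off.
\end{itemize}

\section{Basic properties of the coefficients}\label{s:coef}

Up to normalising factors, each coefficient is an increasing function of the ball. This gives the measurability of the square functions in a routine way. It also shows, for each coefficient and for $\omega_f$, that
\begin{equation}\label{e:mono}
H_{f,q}(B)\lesssim H_{f,q}(B')\quad\text{if $B\subseteq B'$ have comparable radii.}
\end{equation}
We use \eqref{e:mono} constantly. For example, it gives $H_f(x,r)\lesssim S_{2r}f(x)$.

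The infimum defining $H_f(B)$ is attained, since by \eqref{e:sup} and $(RH_2)$ a minimising sequence is bounded in $N^{1,2}_\loc(B)$. Clearly $H_f\le H_{f,q}\le H^\osc_{f,q}$. In the RCD case $H_{f,q}\le H^\RCD_{f,q}$, and \eqref{e:PI} applied to $|\nabla h|$ gives
\begin{equation}\label{e:order}
H^\osc_{f,q}(x,r)\lesssim H^\RCD_{f,q}(x,2r).
\end{equation}
From now on, $H^*$ and $S^*$ stand for $H$ and $S$ in the PI case, and for $H^\RCD$ and $S^\RCD$ in the RCD case.

\begin{lem}\label{l:q}
If \eqref{e:range} holds and $B=B(z,R)$, then $\|S^*_{R,q}f\|_{L^p(B)}\lesssim\|S^*_{2R}f\|_{L^p(3B)}$.
\end{lem}

\begin{proof}
Let $x\in B$, $r<R$ and $r_j=2^{-j}r$, and let $h$ be harmonic in $B(x,2r)$. For a Lebesgue point $y\in B(x,r)$ of $f$, let $h_j$ attain $H_f(y,r_j)$. By \eqref{e:sup},
\[
|h(y)-h_0(y)|\lesssim\fint_{B(x,2r)}|f-h|\,d\mu,\qquad|h_j(y)-h_{j+1}(y)|\lesssim r_jH_f(y,r_j),
\]
and $|h_j(y)-f(y)|\lesssim\fint_{B(y,r_j)}|f-f(y)|\,d\mu\to0$. Summing over $j$ and optimising in $h$, we get
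\[
H^*_{f,q}(x,r)\lesssim H^*_f(x,2r)+\sum_{j\ge0}2^{-j}\Big(\fint_{B(x,r)}H_f(y,r_j)^q\,d\mu(y)\Big)^{1/q}.
\]

Choose $0<a<\min\{p,2,q\}$ with $\sigma:=N(1/a-1/q)<1$. Put $u_t=\mathbf 1_{3B}H_f(\cdot,t)$ and $m_j=M_a(u_{2r_j})(x)$. We have $H_f(y,r_j)\lesssim H_f(y',2r_j)$ for $y'\in B(y,r_j)$. Hence, on $B(x,r)$, the function $H_f(\cdot,r_j)$ has $L^a$-average $\lesssim m_j$ and supremum $\lesssim2^{jN/a}m_j$. Its $L^q$-average is therefore $\lesssim2^{j\sigma}m_j$. Minkowski's inequality and a change of variable in each term give
\[
S^*_{R,q}f(x)\lesssim S^*_{2R}f(x)+\Big(\int_0^{2R}M_a(u_t)(x)^2\,\frac{dt}t\Big)^{1/2}.
\]
Apply the Fefferman--Stein inequality with exponents $p/a$ and $2/a$.
\end{proof}

The next lemma is the source of all our lower bounds for the coefficients.

\begin{lem}\label{l:kill}
Let $m(\xi)=\xi^{2k}m_0(\xi)$ with $m_0$ admissible. If $h$ is integrable and $k$-harmonic in $B(x,r+t)$, then $m(t\sqrt L)h=0$ a.e.\ in $B(x,r)$. Consequently, for $f\in L^1_\loc(X)$,
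\[
|m(t\sqrt L)f(y)|\lesssim t\,H^{(k)}_f(y,3t)\quad\text{for a.e.\ }y.
\]
\end{lem}

\begin{proof}
Let $\phi\in L^2$ have compact support in $B(x,r)$ and put $v=m_0(t\sqrt L)\phi$. All the functions $L^jv$ lie in $\Dom(L)$ and have compact support in $B(x,r+t)$. So
\[
t^{-2k}\int\phi\,m(t\sqrt L)h\,d\mu=\int h_0L^kv\,d\mu=\int h_1L^{k-1}v\,d\mu=\dots=\int h_kv\,d\mu=0.
\]
By Lemma \ref{l:ker}, it follows that $|m(t\sqrt L)f|\lesssim tH^{(k)}_f(x,2t)$ a.e.\ in $B(x,t)$. Cover $X$ by countably many such balls and use \eqref{e:mono}.
\end{proof}

\section{Estimating the square function}\label{s:upper}

The goal of this section is the following.

\begin{prop}\label{p:upper}
Let $0<p<\infty$, $f\in L^1_\loc(X)$ and $B_0=B(z,R)$. Then
\[
\|S^*_Rf\|_{L^p(B_0)}\lesssim\|\cN_{48R}f\|_{L^p(B_0)}.
\]
\end{prop}

We start with the $L^2$ estimate. It is due to Hyde, and we give a short proof using the resolvent.

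\begin{lem}\label{l:L2}
If $f\in N^{1,2}(X)$, then $\|S^*_{R}f\|_2\lesssim\|Df\|_2$.
\end{lem}

\begin{proof}
For $r\ge\frac18\diam X$, constant competitors and \eqref{e:PI} give
\[
\|H^*_f(\cdot,r)\|_2\lesssim r^{-1}\diam X\,\|Df\|_2,
\]
which suffices for these scales.

Let $r<\frac18\diam X$ and $u_r=(1+r^2L)^{-1}f$, so that $f-u_r=r^2Lu_r$. For $B=B(x,r)$ put $w=\mathcal G_{2B}(Lu_r)$. Then $h=u_r-w$ is harmonic in $2B$, and by \eqref{e:green}
\[
\fint_B\Big|\frac{f-h}r\Big|^2d\mu\lesssim r^2\fint_{2B}|Lu_r|^2\,d\mu.
\]
In the RCD case let $\theta$ be the cut-off for $B$. Then $\theta w\in\Dom(L)$ and $L(\theta w)=\theta Lu_r+wL\theta-2\langle\nabla\theta,\nabla w\rangle$. So \eqref{e:green} and \eqref{e:boch} give $\|\Hess(\theta w)\|_2\lesssim\|Lu_r\|_{L^2(2B)}$. By locality,
\[
r^2\fint_B|\Hess h|^2\,d\mu\lesssim r^2\fint_{2B}\big(|Lu_r|^2+|\Hess u_r|^2\big)\,d\mu.
\]
Integrate in $x$ and apply \eqref{e:boch} to $u_r$, noting that $\|Du_r\|_2\le\|Df\|_2$. We obtain
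\[
\|H^*_f(\cdot,r)\|_2^2\lesssim\|rLu_r\|_2^2+K_-r^2\|Df\|_2^2,
\]
where the last term is absent in the PI case. Finally, $\int_0^\infty\|rLu_r\|_2^2\,dr/r=\frac12\|Df\|_2^2$ by the spectral theorem.
\end{proof}

\begin{lem}\label{l:trunc}
Let $B=B(z,R)$, and let $E\subseteq B$ be a measurable set on which $\cN_{4R}f\le\lambda$. Then $\int_E(S^*_Rf)^2\,d\mu\lesssim\lambda^2\mu(B)$.
\end{lem}

\begin{proof}
By inner regularity, we may assume that $E$ is compact and consists of Lebesgue points. By \eqref{e:tel}, $f|_E$ has a $C\lambda$-Lipschitz extension $F$ to $X$. Apply Lemma \ref{l:L2} to $F-F(z)$ multiplied by a Lipschitz cut-off for $2B$. This gives $\int_B(S^*_RF)^2\,d\mu\lesssim\lambda^2\mu(B)$. Since
\[
H^*_f(x,r)\le H^*_F(x,r)+r^{-1}\fint_{B(x,r)}|f-F|\,d\mu,
\]
it remains to estimate the last term.

Let $\delta=\dist(\cdot,E)$. If $0<\delta(y)<2R$, then \eqref{e:tel} at a nearest point of $E$ gives $\fint_{B(y,\delta(y))}|f-F|\,d\mu\lesssim\lambda\delta(y)$. If $y'\notin E$ and $y\in B(y',\delta(y')/2)$, then $y'\in B(y,\delta(y))$ and $\delta(y)\sim\delta(y')$. So for $x\in E$ and $r<R$, Fubini's theorem gives
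\[
\int_{B(x,r)}|f-F|\,d\mu\lesssim\int_{B(x,2r)\setminus E}\fint_{B(y,\delta(y))}|f-F|\,d\mu\,d\mu(y)\lesssim\lambda\int_{B(x,2r)}\delta\,d\mu.
\]
By Jensen's inequality and Fubini's theorem again,
\[
\int_E\int_0^R\Big(\fint_{B(x,2r)}\frac\delta r\,d\mu\Big)^2\frac{dr}r\,d\mu(x)\lesssim\int_{3B\setminus E}\int_{\delta(y)/2}^\infty\frac{\delta(y)^2}{r^2}\,\frac{dr}r\,d\mu(y)\lesssim\mu(B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
Let $U_n(x)^2$ be the sum of $H^*_f(B_Q)^2$ over the cubes $Q\ni x$ of generation at most $n$. Then $U_n$ is bounded and $S^*_Rf\lesssim\sup_nU_n$ a.e.\ in $B_0$. Put $V=\cN_{48R}f$.

The set $\{U_n>\lambda\}$ is the disjoint union of the maximal cubes $Q$, of generation at most $n$, with $\sum_{Q'\supseteq Q}H^*_f(B_{Q'})^2>\lambda^2$. If $x$ is in such a cube and $U_n(x)>2\lambda$, then
\[
3\lambda^2<\sum_{x\in Q'\subseteq Q}H^*_f(B_{Q'})^2\lesssim S^*_{6\ell(Q)}f(x)^2 .
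\]
Apply Lemma \ref{l:trunc} to the ball $B(x_Q,6\ell(Q))$ and the set $Q\cap\{V\le\gamma\lambda\}$. By Chebyshev's inequality,
\[
\mu(Q\cap\{U_n>2\lambda,\ V\le\gamma\lambda\})\lesssim\gamma^2\mu(Q).
\]
For small $\gamma$ this gives \eqref{e:gl} with $\Lambda=2$ and $\lambda_0=0$. Let $n\to\infty$.
\end{proof}

\section{Estimating the maximal function}\label{s:lower}

We now prove the converse inequality.

\begin{prop}\label{p:lower}
Let $0<p<p_+$, $f\in L^1_\loc(X)$ and $B_0=B(z,R)$. Then
\[
\|\cN_Rf\|_{L^p(B_0)}\lesssim\|S_{4R}f\|_{L^p(B_0)}+\mu(B_0)^{1/p}\omega_f(4B_0).
\]
\end{prop}

Fix an admissible $\Phi\ge0$ with $\Phi(0)=1$, the cosine transform of $\varphi$. Let $\Psi(\xi)=-2\xi\Phi'(\xi)$. Integration by parts shows that $\Psi(\xi)=\xi^2\chi(\xi)$, where $\chi$ is the cosine transform of $s\mapsto2\int_s^\infty\sigma\varphi(\sigma)\,d\sigma$. So Lemma \ref{l:kill} applies to $\Psi$ with $k=1$. Write $\Phi_t=\Phi(t\sqrt L)$, $\Psi_t=\Psi(t\sqrt L)$ and $P_t=\Phi_t^2$. Then
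\begin{equation}\label{e:repr}
P_r=P_R+\int_r^R\Phi_t\Psi_t\,\frac{dt}t .
\end{equation}
This holds on $L^2$ by the spectral theorem, and on $L^1_\loc$ by Lemma \ref{l:ker}.

Suppose that $h$ is integrable and harmonic in $B(x,3r)$. By \eqref{e:repr} and Lemma \ref{l:kill}, the restriction of $P_th$ to $B(x,r)$ does not depend on $t\le r$. It tends to $h$ in $L^2(B(x,r))$ as $t\to0$, so $P_rh=h$ in $B(x,r)$. Therefore
\begin{equation}\label{e:approx}
\fint_{B(x,r)}|f-P_rf|\,d\mu\lesssim rH_f(x,3r).
\end{equation}

\begin{lem}\label{l:saw}
Let $B=B(z,R)$, and let $E\subseteq B$ be a non-empty measurable set on which $S_{14R}f\le\lambda$. There is a harmonic function $h$ in $6B$ such that $\fint_{6B}|f-h|\,d\mu\lesssim\lambda R$ and
\[
\mu(\{x\in E:\cN_R(f-h)(x)>\tau\})\lesssim(\lambda/\tau)^2\mu(B)\quad\text{for all }\tau>0 .
\]
\end{lem}

\begin{proof}
For $x\in E$ and $r\le7R$ we have $H_f(x,r)\lesssim\lambda$. Let $h$ attain $H_f(6B)$ and put $\tilde f=(f-h)\mathbf 1_{6B}$. Then $\fint_{6B}|\tilde f|\,d\mu\lesssim\lambda R$, and $H_{\tilde f}=H_f$ on balls contained in $6B$. We may now assume that $E$ is compact.

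Let $\delta=\dist(\cdot,E)$. For $0<t<R$ define
\[
F_t=t^{-1}\mathbf 1_{\{\delta<2t\}}\Psi_t\tilde f,
\]
which vanishes outside $3B$. Let $x\in E$ be nearest to $y$. If $\delta(y)<2t$, then $B(y,3t)\subseteq B(x,5t)\subseteq 6B$. So Lemma \ref{l:kill} gives $|F_t(y)|\lesssim H_f(x,5t)$. Hence
\begin{equation}\label{e:F}
\|F_t\|_\infty\lesssim\lambda,\qquad\int_0^R\|F_t\|_2^2\,\frac{dt}t\lesssim\lambda^2\mu(B).
\end{equation}

Define the bounded, compactly supported function
\[
u=P_R\tilde f+\int_0^R\Phi_tF_t\,dt .
\]
We claim that $u\in N^{1,2}(X)$ and $\|Du\|_2^2\lesssim\lambda^2\mu(B)$. For the first term,
\[
\|\sqrt LP_R\tilde f\|_2\lesssim R^{-1}\|\Phi_R\tilde f\|_2\lesssim\lambda\mu(B)^{1/2}
\]
by Lemma \ref{l:ker}. For the second, pair with $\sqrt L\phi$, where $\phi\in\Dom(\sqrt L)$. The pairing is at most
\[
\Big(\int_0^R\|F_t\|_2^2\,\frac{dt}t\Big)^{1/2}\Big(\int_0^R\|t\sqrt L\Phi_t\phi\|_2^2\,\frac{dt}t\Big)^{1/2}\lesssim\lambda\mu(B)^{1/2}\|\phi\|_2,
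\]
by \eqref{e:F} and the spectral theorem. This proves the claim.

Now let $x\in E$ and $r<R$. If $r<t<R$, then $\delta<2t$ on $B(x,r+t)$, so $t\Phi_tF_t=\Phi_t\Psi_t\tilde f$ in $B(x,r)$. By \eqref{e:repr} and \eqref{e:F},
\[
|u-P_r\tilde f|=\Big|\int_0^r\Phi_tF_t\,dt\Big|\lesssim\lambda r\quad\text{in }B(x,r).
\]
Together with \eqref{e:approx} and \eqref{e:PI}, this gives
\[
\omega_{f-h}(x,r)\lesssim\lambda+\omega_u(x,r)\lesssim\lambda+M_2(|Du|)(x).
\]
For $\tau\ge C\lambda$ the lemma follows from the weak type $(1,1)$ of $M$. For smaller $\tau$ it is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Choose a finite $s>\max\{p,2\}$ for which $(RH_s)$ holds. Let $U_n(x)$ be the maximum of $\omega_f(B_Q)$ over the cubes $Q\ni x$ of generation at most $n$. Then $U_n$ is bounded and $\cN_Rf\lesssim\sup_nU_n$ a.e.\ in $B_0$. Put $V=S_{4R}f$ and $\lambda_0=\sup U_4$, so that $\lambda_0\lesssim\omega_f(4B_0)$.

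Let $\lambda>\lambda_0$ and $\gamma\le1\le\Lambda$. The set $\{U_n>\lambda\}$ is the disjoint union of the maximal cubes $Q$, of generation at most $n$, with $\omega_f(B_Q)>\lambda$. Such a cube has generation at least $5$. Put $R'=4\ell(Q)\le R/4$ and $B=B(x_Q,R')$. The fifth ancestor $\hat Q$ of $Q$ satisfies $6B\subseteq B_{\hat Q}$. By maximality,
\[
\omega_f(6B)\lesssim\omega_f(B_{\hat Q})\le\lambda .
\]

Suppose that $E=Q\cap\{V\le\gamma\lambda\}$ is not empty. Apply Lemma \ref{l:saw} to $B$ and $E$, with $\gamma\lambda$ in place of $\lambda$. The resulting $h$ has $\omega_h(4B)\lesssim\lambda$. By \eqref{e:PI}, $\cN_{R'}h\lesssim M_2(\mathbf 1_{2B}g_h)$ in $B$. So $(RH_s)$ gives
\[
\int_B(\cN_{R'}h)^s\,d\mu\lesssim\lambda^s\mu(B).
\]
If $x\in Q$ and $U_n(x)>\Lambda\lambda$, the maximum is attained at a subcube of $Q$. Hence
\[
\Lambda\lambda\lesssim\cN_{R'}f(x)\le\cN_{R'}h(x)+\cN_{R'}(f-h)(x).
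\]
It follows that
\[
\mu(Q\cap\{U_n>\Lambda\lambda,\ V\le\gamma\lambda\})\le C(\Lambda^{-s}+\gamma^2)\mu(Q).
\]
Since $p<s$, we can choose first $\Lambda$ and then $\gamma$ so that \eqref{e:gl} holds. Let $n\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{t:A} and \ref{t:B}}\label{s:AB}

\begin{proof}[Proof of Theorem \ref{t:A} and Theorem \ref{t:B}(3)]
Let $R<\infty$, and let $\mathcal S$ be one of the square functions in the statement. Sum Lemma \ref{l:q} and Proposition \ref{p:upper} over a cover of $X$ by balls with bounded overlap, using \eqref{e:order} for $S^\osc$. This gives
\begin{equation}\label{e:glob1}
\|\mathcal Sf\|_p+\|\omega_f(\cdot,R)\|_p\lesssim\|\cN_{AR}f\|_p
\end{equation}
for an absolute constant $A$.

Next sum Proposition \ref{p:lower} over a cover by balls $B$ of radius $R/5$ with bounded overlap. Since $\omega_f(4B)\lesssim\omega_f(x,R)$ for $x\in B$, and $S_Rf\le\mathcal Sf$, we get for $p<p_+$
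\begin{equation}\label{e:glob2}
\|\cN_{R/5}f\|_p\lesssim\|\mathcal Sf\|_p+\|\omega_f(\cdot,R)\|_p .
\end{equation}
Also $\|\omega_f(\cdot,R)\|_p\lesssim\|f\|_p/R$. All the assertions for finite $R$ now follow from \eqref{e:glob1}, \eqref{e:glob2} and Lemma \ref{l:cal}. In the PI case, and when $K\ge0$, the constants do not depend on $R$, so we may let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}(1)]
If $p>p_-$, combine Proposition \ref{p:upper} with Lemma \ref{l:cal}(1).

Conversely, assume the estimate. Let $f\in N^{1,p}_\loc(X)$, let $c$ be a median of $f$ on $B=B(z,R)$, and put $u=(f-c)_+$. Let $h$ attain $H_u(4B)$, and set $\eta=\fint_{4B}|u-h|\,d\mu$. Since $h_-\le|u-h|$, the first part of \eqref{e:sup} gives $h+C\eta\ge0$ in $2B$. Since $u$ vanishes on half of $B$, we have $\inf_B(h+C\eta)\lesssim\eta$. Harnack's inequality now gives $|h|\lesssim\eta$ in $B$. Therefore
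\[
\fint_Bu\,d\mu\lesssim\eta\lesssim R\inf_BS_{10R}u\lesssim R\Big(\fint_{10AB}g_f^p\,d\mu\Big)^{1/p}.
\]
The same argument applies to $(f-c)_-$. So $X$ has a weak $(1,p)$-Poincar\'e inequality, and $p>p_-$ by \cite{KZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}(2)]
If $p<p_+$, apply Proposition \ref{p:lower} on $4B$, and then Lemma \ref{l:cal}(2).

Conversely, assume the estimate. We may suppose that $p>2$. Let $h$ be integrable and harmonic in $2B$, and let $f=h\mathbf 1_{2B}$. Cover $B$ by boundedly many balls $B'$ centred in $B$, with radius $R'=R/(2A)$. Then $S_{AR'}f=0$ on $AB'$. Applying the estimate to each $B'$ and summing gives $(RH_p)$. Hence $p<p_+$.
\end{proof}

\section{Potential spaces}\label{s:D}

In this section we prove Theorem \ref{t:D}, so $X$ is a PI space and all scales are allowed. The semigroup $e^{-tL}$ is symmetric and Markovian. On $L^p$, $1<p<\infty$, its generator therefore has a bounded holomorphic functional calculus on a sector of half-angle less than $\pi/2$ \cite{Co}. By \cite{CDMY},
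\begin{equation}\label{e:LP}
\Big\|\Big(\int_0^\infty|m(t^2L)g|^2\,\frac{dt}t\Big)^{1/2}\Big\|_p\lesssim\|g\|_p
\end{equation}
whenever $m$ is holomorphic in the right half-plane and, on smaller sectors, decays like a power at $0$ and at $\infty$. The space $\mathcal C_p=\{e^{-sL}\phi:s>0,\ \phi\in L^2\cap L^p\}$ is a core for $L^{\alpha/2}$ on $L^p$.

\begin{lem}\label{l:D1}
If $f$ is in the $L^p$-domain of $L^{\alpha/2}$, then $\|Gf\|_p\lesssim\|L^{\alpha/2}f\|_p$.
\end{lem}

\begin{proof}
For a fixed ball, $H^{(k)}_f$ is continuous in $f\in L^p$. By Fatou's lemma we may assume that $f\in\mathcal C_p$. Put $g=L^{\alpha/2}f$.

Let $B=B(x,r)$ with $r<\frac13\diam X$, and let $v=f-(1-e^{-r^2L})^kf$. Then $h=v-\mathcal G_B^k(L^kv)$ is $k$-harmonic in $B$. By \eqref{e:green},
\[
rH^{(k)}_f(x,r)\lesssim\fint_B|f-v|\,d\mu+\Big(\fint_B|r^{2k}L^kv|^2\,d\mu\Big)^{1/2}.
\]
We have $f-v=r^\alpha m_1(r^2L)g$ and $r^{2k}L^kv=r^\alpha e^{-r^2L/2}m_2(r^2L)g$, where
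\[
m_1(\zeta)=\zeta^{-\alpha/2}(1-e^{-\zeta})^k,\qquad m_2(\zeta)=\zeta^{k-\alpha/2}e^{\zeta/2}\big(1-(1-e^{-\zeta})^k\big).
\]
Both functions are allowed in \eqref{e:LP}, since $0<\alpha<2k$. By \eqref{e:heat},
\[
r^{1-\alpha}H^{(k)}_f(x,r)\lesssim M(m_1(r^2L)g)(x)+M(m_2(r^2L)g)(x).
\]
The Fefferman--Stein inequality and \eqref{e:LP} control the contribution of these radii.

If $d_X=\diam X<\infty$, constant competitors bound the remaining contribution by $Cd_X^{-\alpha}\|f-\langle f\rangle_X\|_p$. The function $g$ has mean zero. So \eqref{e:PI} and interpolation give $\|e^{-tL}g\|_p\lesssim e^{-ct/d_X^2}\|g\|_p$. Finally,
\[
f-\langle f\rangle_X=\Gamma(\alpha/2)^{-1}\int_0^\infty t^{\alpha/2}e^{-tL}g\,\frac{dt}t,
\]
and so $\|f-\langle f\rangle_X\|_p\lesssim d_X^\alpha\|g\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:D}]
It remains to prove the converse of Lemma \ref{l:D1}. Let $m(\xi)=\xi^{2k}\Phi(\xi)$, with $\Phi$ as in Section \ref{s:lower}, and let $c=\int_0^\infty m(\xi)e^{-\xi^2}d\xi/\xi>0$. For $\phi\in\mathcal C_{p'}$, the spectral theorem gives
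\[
c\,L^{\alpha/2}\phi=\int_0^\infty m(t\sqrt L)e^{-t^2L}L^{\alpha/2}\phi\,\frac{dt}t .
\]
By Lemma \ref{l:ker} and the analyticity of the semigroup, the integrand has $L^{p'}$-norm $O(\min\{t^{2k},t^{-\alpha}\})$. We may therefore pair with $f\in L^p$. With $m_3(\zeta)=\zeta^{\alpha/2}e^{-\zeta}$, Lemma \ref{l:kill} and \eqref{e:LP} give
\[
c\,\Big|\int fL^{\alpha/2}\phi\,d\mu\Big|\le\int_X\int_0^\infty|t^{-\alpha}m(t\sqrt L)f|\,|m_3(t^2L)\phi|\,\frac{dt}t\,d\mu\lesssim\|Gf\|_p\|\phi\|_{p'} .
\]
Suppose that $Gf\in L^p$. Since $\mathcal C_{p'}$ is a core, $f$ lies in the domain of the adjoint of $L^{\alpha/2}$ on $L^{p'}$. This adjoint is $L^{\alpha/2}$ on $L^p$, and $\|L^{\alpha/2}f\|_p\lesssim\|Gf\|_p$.
\end{proof}

\section{Counterexamples}\label{s:ex}

\begin{proof}[Proof of Theorem \ref{t:C}]
Let $0<\ve\le\frac12$ and $m_j=2^{4^j}$. On $\R^2/(2\pi\mathbb Z)^2$ take the metric $a^{-2}|dy|^2$, where
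\[
a(y)=1+\ve\sum_{j\ge1}2^{-j}\cos(m_jy_1).
\]
Since $a$ is continuous, $\mu=\mathcal H^2=a^{-2}dy$ and $g_u=a|\nabla u|$, where $\nabla$ is the Euclidean gradient. Thus $\int g_u^2\,d\mu=\int|\nabla u|^2\,dy$, and the harmonic functions of $X$ are the Euclidean ones. The space is bi-Lipschitz to the flat torus. It is therefore Ahlfors regular and uniformly rectifiable, and it has a $(1,1)$-Poincar\'e inequality.

If $f,S^\osc_{R,q}f\in L^p(X)$, then $f\in M^{1,1}(X)\subseteq W^{1,1}$ by Theorem \ref{t:B}(3). So $f$ is differentiable in the $L^1$ sense almost everywhere. It suffices to show that $S^\osc_Rf(x)=\infty$ at every such point $x$ with $v:=\nabla f(x)\ne0$.

Let $j$ be large and $m_j^{-1/2}\le r<m_{j-1}^{-1/2}$. We claim that
\begin{equation}\label{e:lb}
H^\osc_f(x,r)\gtrsim\ve2^{-j}|v|.
\end{equation}
Let $h$ be a competitor for $H_f^\osc(x,r)$. We may assume that $E_1(h)\le\eta|v|$ for a small absolute constant $\eta$, as otherwise $h$ already satisfies the bound. The ball $B(x,r)$ contains the Euclidean disc of radius $r/2$ about $x$. On this disc, the mean distance from $h$ to the affine approximation of $f$ is $O(\eta|v|r)$. By interior estimates,
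\[
|\nabla h-v|+r|\nabla^2h|\le|v|/2
\]
on the concentric disc of radius $r/4$.

Fill a fixed proportion of the smaller disc with disjoint axis-parallel squares $T$ of side $2\pi/m_j$. On each $T$, $|\nabla h|$ is within $C|v|m_j^{-1/2}$ of a constant $c_T\ge|v|/2$. The frequencies of $a$ above $m_j$ are orthogonal to $\cos(m_jy_1)$ on $T$. The terms of lower frequency vary by $O(m_{j-1}/m_j)$ on $T$. Hence, for any constant $c$,
\[
\fint_T|g_h-c|\,dy\ge\fint_T(g_h-c)\cos(m_jy_1)\,dy\ge c_T\ve2^{-j-1}-C|v|m_j^{-1/2}\gtrsim\ve2^{-j}|v|.
\]
Summing over $T$ proves \eqref{e:lb}.

The interval $[m_j^{-1/2},m_{j-1}^{-1/2})$ has $dr/r$-measure comparable to $4^j$. So each large $j$ contributes at least $c\,\ve^2|v|^2$ to $S^\osc_Rf(x)^2$, and the sum diverges.
\end{proof}

\begin{rem}
The Nash--Kuiper theorem \cite{Na,Ku}, which is valid for continuous metrics, realises this torus as a $C^1$ surface in $\R^3$. The proof applies equally to the Euclidean distance on that surface, since curves have the same lengths and balls are comparable.
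\end{rem}

We finish by checking the restrictions in Theorem \ref{t:A}. Superpositions of bumps, as in part (1), are a familiar source of counterexamples for affine coefficients.

\begin{prop}\label{p:sharp}
\begin{enumerate}
\item Let $n\ge2$, $1<p<\infty$ and $1/q\le1/\min\{p,2\}-1/n$. There is no estimate $\|S_{1,q}f\|_p\lesssim\|f\|_{W^{1,p}}$ for $f\in C_c^\infty(\R^n)$.
\item There are an $\RCD(-1,2)$ space $X$ and $f\in N^{1,2}(X)$ with $S_{\infty,2}f\notin L^2(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume that $1+n/q=n/\min\{p,2\}$. Let $0\ne\varphi\in C_c^\infty(B(0,1))$, and put $\varphi_\delta=\delta\varphi(\cdot/\delta)$ for small $\delta$. Since $\varphi$ is at positive $L^q$-distance from the harmonic functions on $B(0,1)$,
\begin{equation}\label{e:bump}
H_{\varphi_\delta,q}(x,r)\gtrsim(\delta/r)^{n/\min\{p,2\}}\quad\text{if }r>|x|+\delta .
\end{equation}
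If $p\le2$, this gives $\|S_{1,q}\varphi_\delta\|_p^p\gtrsim\delta^n\log(1/\delta)$, whereas $\|\varphi_\delta\|^p_{W^{1,p}}\sim\delta^n$.

If $p>2$, let $\psi$ be the $\mathbb Z^n$-periodisation of $\varphi_\delta$, which also satisfies \eqref{e:bump}. Put $J=\lfloor\delta^{-n}\rfloor$ and $f_m=\sum_{j=1}^Jm^{-j}\psi(m^j\,\cdot)$ for integers $m$. As $m\to\infty$, the points $m^jx$ modulo $\mathbb Z^n$ become independent and uniformly distributed. Since $\nabla\psi$ is bounded and supported on a proportion $O(1/J)$ of the unit cube $I$, we get $\limsup_m\|\nabla f_m\|_{L^p(I)}\lesssim1$. Also $f_m\to0$ uniformly.

On balls of radius $r\in(\delta m^{-j},m^{-j})$, the terms of $f_m$ other than the $j$th differ from an affine function by $o(m^{-j})$, uniformly. So by \eqref{e:bump},
\[
\liminf_{m\to\infty}\int_I(S_{1,q}f_m)^2\,dx\ge J\int_I\int_\delta^1H_{\psi,q}(x,r)^2\,\frac{dr}r\,dx\gtrsim\log(1/\delta).
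\]
Multiply $f_m$ by a fixed cut-off equal to $1$ on $[-1,2]^n$, and let $\delta\to0$.

(2) Let $X=\{(s,y):y\ge1\}$ in the hyperbolic half-plane. This closed convex set is an $\RCD(-1,2)$ space. Put $z_n=(0,e^{3n})$ and $f=\sum_{n\ge1}n^{-1}(1-d(\cdot,z_n))_+$, so that $f\in N^{1,2}(X)$. The balls $B(z_n,1)$ are disjoint and isometric. Hence $\int_{B(z_n,1)}|f-h|^2\,d\mu\gtrsim n^{-2}$ for every $h$ harmonic in $B(z_n,1)$.

The set $U_n=\{|s|\le e^{3n},\ 1\le y\le2\}$ has measure $e^{3n}$. If $x=(s,y)\in U_n$ and $3n+2\le r\le3n+3$, then $B(x,r)\supseteq B(z_n,1)$. Points $(s',y')\in B(x,r)$ satisfy $(s-s')^2\le4y'e^r$, so $\mu(B(x,r))\lesssim e^{r/2}$. Therefore
\[
\|S_{\infty,2}f\|_2^2\ge\int_{3n+2}^{3n+3}\int_{U_n}H_{f,2}(x,r)^2\,d\mu\,\frac{dr}r\gtrsim n^{-5}e^{3n/2},
\]
which is unbounded in $n$.
\end{proof}

\end{document}
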